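# Proof of an infinite staircase in wave-particle interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doveil, Macor and Elskens observed that the velocity domain explored by electrons in two waves widens by steps as the wave amplitudes grow. We prove that the long-time border of the chaotic domain has infinitely many true discontinuities, for two sinusoidal waves with any amplitude ratio and any rational wavenumber ratio. For all large $m$, the border jumps across the secondary resonances $(1,m)$ and $(2,m)$. We obtain the asymptotic positions of these jumps, with explicit constants, and show that the $(1,m)$ jump has height $\exp[-\pi\sqrt m+O(\ln m)]$. A second theorem needs no small parameter: for a generic analytic waveform, the border passes resonances of every order only by jumping.

PACS numbers: 05.45.-a, 45.20.Jj, 52.20.Dq, 52.40.Mj

**A measurement or a simulation lasts a finite time and resolves a finite number of steps. It cannot tell whether the steps are true discontinuities, or whether they go on for ever. We settle both questions for a charged particle in two waves. The border of the chaotic domain is an invariant torus, and we follow this torus as the amplitude varies. For weak waves it must avoid a whole interval of mean velocities around each resonance of an infinite family, so it has to jump infinitely often. For strong waves it must still jump or stall at every resonance that it passes, and stalling is exceptional.**

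## I. Introduction

A particle in two electrostatic waves is the standard model for the onset of large scale Hamiltonian chaos [1,2]. Doveil, Macor and Elskens realized it with a test beam in a travelling wave tube [3,4]. They found that the edge of the velocity distribution advances by steps, which they attributed to the resonances $(1,1),\dots,(1,6)$, $(2,3)$, $(2,5)$ and $(2,7)$. They interpreted these steps as the visible part of a devil's staircase. Their evidence is experimental and numerical.

The border of a chaotic domain has long been studied. Chirikov estimated its position by reducing the motion near a separatrix to the standard map [1]. Greene, MacKay and Stark studied boundary circles numerically and by renormalization [5]. Shevchenko [6] and Soskin and Mannella [7] described, by simulation and formal asymptotics, the abrupt changes that occur when a chaotic layer absorbs a resonance.

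On the mathematical side, Lazutkin [8] and Treschev [9] estimated the width of such layers for near-integrable maps. In particular, Treschev obtained Chirikov's relation between width and separatrix splitting, under hypotheses on the splitting. A leading-order width does not detect the steps, because neighbouring resonances are separated by a vanishing fraction of that width. Aubry's staircase, whose completeness in the hyperbolic case was recently proved [10], is a different object: it describes minimizing orbits at one fixed amplitude.

We know of no earlier proof of the staircase reported in Ref. [3]. Here we prove that it has infinitely many steps, and we locate them. The work is analytical. It uses two published computer-assisted theorems on the standard map, stated in Sec. IV E.

Section II defines the model and its velocity frontier. Section III states the results, and Sec. IV proves them. Section V relates them to the observations, and Sec. VI lists what remains open.

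## II. Description of the model

We consider

$$\ddot x=-\varepsilon\,V_x(x,t),\qquad v=\dot x,\qquad \varepsilon\ge0, \tag{1}$$

where $V$ is real analytic, with periods $L$ in $x$ and $T$ in $t$. For two sinusoidal waves, in the frame of the wave that traps the beam,

$$V=\cos x+\mu\cos k(t-x),\qquad T=2\pi/k, \tag{2}$$

with $\mu>0$ and $k>0$ rational. The overlap parameter is $s=2(1+\sqrt\mu)\sqrt\varepsilon$. The resonance $(n,m)$ has velocity

$$r_{nm}=\frac{nk}{m+nk}. \tag{3}$$

The simulations of Ref. [3] correspond to $k=3/5$ and $\mu=6.25$, with $v$ replaced by $1-v$.

A *torus* is a continuous function $u(x,t)$, with periods $L$ and $T$, whose graph $v=u$ consists of trajectories. These trajectories share a mean velocity $\rho(u)$, the *drift*. We recall four classical facts.

(i) Two trajectories on a torus never meet. Their separation $d>0$ obeys $|\ddot d|\le\Lambda^2d$, with $\Lambda^2=\varepsilon\max|V_{xx}|$, and it would vanish in finite time if $|\dot d|>\Lambda d$. So $u$ is $\Lambda$-Lipschitz in $x$. Tori with bounded drift and amplitude therefore form a compact family, on which the drift is continuous.

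(ii) Tori with different drifts are disjoint and are ordered like their drifts. The minimum of two tori is a torus.

(iii) At large $|v|$, the period map is $(x+Tv,v)+O(1/v)$ in a complex neighbourhood. Moser's twist theorem [11] then gives tori with large drift of either sign, locally uniformly in $\varepsilon$.

(iv) The period map is a finite product of area-preserving twist maps, so Birkhoff's theorem applies [12]. An invariant open annulus that contains a neighbourhood of one end of the cylinder, and avoids a neighbourhood of the other, is bounded by a graph.

Call a torus *forward* if $x(t+T)\ge x(t)$ on all its trajectories. Every torus with positive drift is forward, and the property passes to minima and limits. Hence there is a lowest forward torus $U_\varepsilon$, which we call the **frontier**. It is the first barrier above the resonance at $v=0$. Being unique, it has all the periods of $V$. We write $\rho(\varepsilon)\ge0$ for its drift.

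The frontier is tied to the beam by the following consequence of Birkhoff's theorem.

**Proposition.** *Inject particles with velocity $v_b$ at all $(x,t)$. The upper border of the closure of their trajectories is the lowest torus with $u\ge v_b$. For $v_b=0$ this border is $U_\varepsilon$ whenever $U_\varepsilon\ge0$.*

*Proof.* Let $\Omega$ be the closure of the union of the forward images of $\{v<v_b\}$. It lies below every torus with $u\ge v_b$. It is forward invariant, and hence invariant, because the flow preserves volume between two tori.

Its time sections are connected. So (iv) applies to the upper component of their complement, whose boundary is therefore a torus. Suppose a small ball centred on this torus met no beam trajectory. The ball would then stay above the moving beam surface at all times, and so would miss $\Omega$, which is absurd. Finally, a torus with $u\ge0$ is forward. ∎

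If $\varepsilon_j\to\varepsilon$, any limit $U^*$ of the $U_{\varepsilon_j}$ is a forward torus, so $U^*\ge U_\varepsilon$. We say that the frontier **jumps across $r$** at $\varepsilon$ if some such limit satisfies

$$U^*\ne U_\varepsilon,\qquad \rho(\varepsilon)\le r\le\rho(U^*).$$

The phase average of the frontier velocity is then discontinuous at $\varepsilon$.

## III. Steps of the frontier

### A. Two sinusoidal waves

The winding number $W=k(1/\rho-1)$ counts the periods of the second wave seen by a particle while it crosses one wavelength of the first. It equals $m/n$ at resonance (3). Set

$$\beta=\frac{\pi\mu}{32\,\Gamma(2k)},\qquad \mathcal K=[0.9716,\ 63/64].$$

**Theorem 1.** *For the potential (2), the following hold.*

*(a) For small $\varepsilon>0$ the drift of the frontier is positive, and*

$$\frac{2\pi}{\rho(\varepsilon)}=\frac{\pi k}{2\varepsilon}-\frac1{\sqrt\varepsilon}\ln\left[\frac{\beta}{K(\varepsilon)}\Big(\frac{2k}{\sqrt\varepsilon}\Big)^{2k+1}\right], \tag{4}$$

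*where the distance from $K(\varepsilon)$ to $\mathcal K$ tends to zero with $\varepsilon$. In particular $\rho\sim4\varepsilon/k$.*

*(b) $\liminf_{\varepsilon\to0}\operatorname{dist}(W(\varepsilon),\mathbb Z)\ge1/5$.*

*(c) For $n=1,2$ and all large $m$, the frontier jumps across $r_{nm}$ at an amplitude $\varepsilon_{nm}$ with*

$$\frac{k}{\sqrt{\varepsilon_{nm}}}=2\sqrt{\frac mn}+\frac1\pi\ln\left[\frac{\beta}{K_{nm}}\Big(4\sqrt{\frac mn}\Big)^{2k+1}\right]+o(1),\qquad K_{nm}\in\mathcal K . \tag{5}$$

*There are thus infinitely many distinct jumps.*

*(d) At $\varepsilon_{1m}$, the maximal velocity jumps by*

$$\max U^*-\max U_{\varepsilon_{1m}}=\exp[-\pi\sqrt m+O(\ln m)]. \tag{6}$$

The freedom in $K_{nm}$ changes the right side of (5) by less than $0.005$.

### B. Arbitrary amplitudes and waveforms

For general $V$, the resonant velocities are $r=pL/(qT)$, with integers $p$ and $q\ge1$. On a torus, define the *lag* of a trajectory by

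$$D=x(qT)-x(0)-pL .$$

The drift exceeds $r$ exactly when $D>0$ everywhere. It is below $r$ exactly when $D<0$ everywhere.

We say that the frontier **stalls at $r$** if, on an open interval of amplitudes, its lag takes both signs. Its drift then equals $r$, and it consists of periodic orbits joined by unsplit separatrices.

**Theorem 2.** *Let $r$ be a resonant velocity strictly between $\rho(\varepsilon_1)$ and $\rho(\varepsilon_2)$, where $\varepsilon_1<\varepsilon_2$.*

*(a) For every $V$, the frontier jumps across $r$ or stalls at $r$ in $[\varepsilon_1,\varepsilon_2]$.*

*(b) Let $\mathcal B$ be the completion of the real trigonometric polynomials with periods $L,T$, in the supremum norm on a fixed complex strip. For $V$ in a dense $G_\delta$ subset of $\mathcal B$, the frontier stalls at no resonance.*

For a generic waveform, then, every resonance that is passed is covered by a jump. In particular the frontier is discontinuous on every interval of amplitudes on which its drift is not constant.

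## IV. Motion of a test particle near the frontier

We prove Theorem 2 first, because Theorem 1 uses it.

### A. Passage through a resonance

**Lemma 1.** *If $r>0$, the lag of the frontier is not identically zero.*

The reason is that KAM tori accumulate on a torus of periodic orbits. This mechanism is known from Ref. [13], and we include the short argument needed here.

*Proof.* Suppose $D\equiv0$ on $u=U_\varepsilon$. By (i), difference quotients of neighbouring trajectories give a positive solution of the linearized equation along each trajectory. Sturm's theorem then gives $a(x):=\partial x(qT)/\partial v(0)>0$. By the implicit function theorem applied to $D=0$, the function $u(x,0)$ is analytic.

Use the area-preserving coordinates $\theta=\int dx/\sqrt a$ and $\eta=\sqrt a\,[v-u(x,0)]$. The time-$qT$ map fixes every point of $\eta=0$, and reads

$$\bar\theta=\theta+\eta+O(\eta^2),\qquad \bar\eta=\eta+b(\theta)\eta^2+O(\eta^3).$$

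Its Jacobian is $1+2b\eta+O(\eta^2)$, so $b=0$. Moser's small twist theorem [11] now gives invariant curves in $\eta<0$, arbitrarily $C^1$-close to $\eta=0$.

Such a curve sweeps out a $qT$-periodic invariant graph below $u$. The minimum of its $q$ time translates is a torus. If this torus is close enough to $u$, its drift is positive. This contradicts the definition of the frontier. ∎

*Proof of Theorem 2(a).* Assume there is no jump across $r$. Let $\mathcal P$ and $\mathcal N$ be the sets of $\varepsilon\in[\varepsilon_1,\varepsilon_2]$ for which the frontier has, respectively, $D\ge0$ everywhere and $D\le0$ everywhere. Each contains one endpoint, and they are disjoint by Lemma 1.

Both are closed. To see this, let $\varepsilon_j\to\varepsilon$ and $U_{\varepsilon_j}\to U^*\ge U_\varepsilon$.

- If $\varepsilon_j\in\mathcal N$, then $D\le0$ on $U^*$. Comparing the equations $\dot x=U_\varepsilon$ and $\dot x=U^*$ gives $D\le0$ on $U_\varepsilon$.
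- If $\varepsilon_j\in\mathcal P$, then $D\ge0$ on $U^*$ and $\rho(U^*)\ge r$. Either $\rho(\varepsilon)>r$, or the absence of a jump forces $U_\varepsilon=U^*$. In both cases $\varepsilon\in\mathcal P$.

An interval is connected, so the complement of $\mathcal P\cup\mathcal N$ is open and not empty. The frontier stalls there. ∎

A stalled frontier carries two periodic orbits that are not translates of each other by a period of $V$. Otherwise all strips between consecutive periodic orbits would be translates of one strip, and $D$ would keep one sign.

*Proof of Theorem 2(b).* We follow Mañé's convexity argument [14]. For fixed $\varepsilon>0$, $p$ and $q$, let

$$\mathcal A(V)=\min\int_0^{qT}\big(\tfrac12\dot x^2-\varepsilon V\big)\,dt,\qquad x(qT)=x(0)+pL .$$

This is a continuous concave function on the separable space $\mathcal B$. By Mazur's theorem [15], it is Gâteaux differentiable on a dense $G_\delta$ set.

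On a torus, $u\,dx-(u^2/2+\varepsilon V)\,dt$ is a closed form $dS$, and

$$\tfrac12\dot x^2-\varepsilon V=dS/dt+\tfrac12(\dot x-u)^2 .$$

So every trajectory on the torus with $D=0$ is a minimizer. It provides the supergradient $V_1\mapsto-\varepsilon\int_0^{qT}V_1(x(t),t)\,dt$ of $\mathcal A$. Two disjoint periodic orbits provide different supergradients, and then $\mathcal A$ is not differentiable at $V$.

A stalling interval contains a positive rational amplitude. It therefore suffices to intersect the differentiability sets over rational $\varepsilon>0$ and over all $p,q$. ∎

### B. The phase of the second wave as time

From now on $V$ is given by (2). Put $\delta=\sqrt\varepsilon$ and $\nu=\mu\delta^2$. Within proofs we also treat $\nu$ as an independent complex parameter with $|\nu|\le\nu_0$. The small number $\nu_0$ and all constants are independent of $\delta$.

In the region $v<1$, take $\vartheta=t-x$ as time and $z=v-v^2/2$ as momentum. Equation (1) becomes

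$$x'=\gamma(z):=(1-2z)^{-1/2}-1,\qquad z'=\delta^2\sin x-\nu k\sin k\vartheta . \tag{7}$$

The forcing no longer depends on $x$. This is what lets us treat all $k$ and $\mu$ together. In the original time, large $k$ lies outside the range of the general splitting theorem of Ref. [16].

For $f=\sum f_je^{ijk\vartheta}$ we use the algebra norm $\|f\|=\sum e^{|j|}\sup|f_j|$, where the supremum is over any other variable. It controls $f$ in the strip $|\operatorname{Im}k\vartheta|\le1$.

The saddle of the first wave continues as a periodic orbit $(\xi,\zeta)$, with $\xi$ odd and $\zeta$ even in $\vartheta$. It solves

$$\zeta-\langle\zeta\rangle=\nu\cos k\vartheta+\delta^2\partial^{-1}\sin\xi,\qquad \langle\gamma(\zeta)\rangle=0,\qquad \xi=\partial^{-1}\gamma(\zeta),$$

where $\partial^{-1}$ is the primitive with zero mean. The implicit function theorem at $\delta=\nu=0$ gives $\|\xi\|+\|\zeta\|\le C|\nu|$. The variables $X=x-\xi$ and $Z=z-\zeta$ have the Hamiltonian

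$$H=\int_0^Z[\gamma(y+\zeta)-\gamma(\zeta)]\,dy-\delta^2\big[(1-\cos X)\cos\xi+(\sin X-X)\sin\xi\big]. \tag{8}$$

For $\nu=0$, we parametrize the upper separatrix by the original time $\sigma$:

$$X_0=4\arctan e^{\delta\sigma},\qquad w=\frac{dX_0}{d\sigma}=\frac{2\delta}{\cosh\delta\sigma},\qquad Z_0=w-\frac{w^2}2 .$$

Along it, $\vartheta$ advances by $\Phi(\sigma)=\sigma-X_0+\pi$, and $d\Phi/d\sigma=1-w$.

### C. Splitting of the separatrix

Let $H^u$ be the value of $H$ on the upper unstable manifold of $X=0$. Let $H^s$ be its value on the upper stable manifold of $X=2\pi$. Put $\Delta=H^u-H^s$, both taken at the same $(X,\vartheta)$.

**Lemma 2.** *For $\nu=\mu\delta^2$, at $X=\pi$ and for $|\operatorname{Im}k\vartheta|\le1$,*

$$\Delta=-\nu kM\,[\sin k\vartheta+O(\delta)],\qquad M\sim\frac{4\pi}{\Gamma(2k+1)}\Big(\frac{2k}\delta\Big)^{2k}e^{-\pi k/2\delta}. \tag{9}$$

We use the Hamilton-Jacobi method of Sauzin [17], together with analyticity in the coupling in the spirit of Ref. [18].

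*Proof. Step 1: the manifolds.* Let $h=\pi/(2\delta)-\kappa$, and let $\Sigma$ be the sector $\operatorname{Re}\sigma+|\operatorname{Im}\sigma|<h$. Its distance to the poles of $w$ is at least $\kappa/\sqrt2$. Hence, on $\Sigma$,

$$|w|\le C(\delta+1/\kappa),\qquad |w_\sigma/w|\le\delta+|w|/2 .$$

Fix $\kappa$ so large that $|w|\le1/10$ and $|w_\sigma/w|\le k/8$ for small $\delta$.

We seek the unstable manifold as $X=X_0(\sigma)$, $Z^u=Z_0+wf(\sigma,\vartheta)$. The correction $R$ to the generating function then satisfies $R_\sigma=w^2f$ and $R_\vartheta+H=0$. Expanding (8) gives

$$H=\frac{w^2}{1-w}\,[f-N(f)],\qquad \|N(f)\|\le C(|\nu|+\|f\|^2),$$

with $N$ holomorphic on a fixed ball.

To check this bound, note that the kinetic part of (8) differs from its value at $\zeta=0$ by $\zeta Z^2$ times an analytic function. The potential part is

$$-\frac{w^2}2\left[\cos\xi+\sin\xi\;\frac{\sin X_0-X_0}{1-\cos X_0}\right].$$

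The last fraction is bounded on $\Sigma$. It is a function of the bounded variable $e^{\delta\sigma}$, it vanishes at $e^{\delta\sigma}=0$, and it has finite limits at $e^{\delta\sigma}=\pm i$, where $X_0$ diverges only logarithmically.

We must therefore solve

$$R_\sigma+(1-w)R_\vartheta=w^2g,\qquad g=N(f).$$

For given $g$, the mean gives $f_0=g_0$. For $j\ne0$ take

$$R_j(\sigma)=\int_\infty^\sigma (w^2g_j)(\sigma')\,e^{ijk[\Phi(\sigma')-\Phi(\sigma)]}\,d\sigma'$$

along the ray $\sigma'=\sigma+\ell e^{\pm3\pi i/4}$, with the sign of $j$. The ray stays in $\Sigma$. On it the exponential has modulus at most $e^{-|j|k\ell/2}$, and $|w(\sigma')/w(\sigma)|^2\le e^{k\ell/4}$. Thus $|jkR_j|\le4|w|^2\sup|g_j|$, which gives $\|f\|\le6\|g\|$.

The contraction principle now yields a solution with $\|f\|\le C|\nu|$, holomorphic in $\nu$. For real arguments, its trajectories tend to the saddle in the past, so it is the unstable manifold.

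By reversibility, $Z^s=Z_0+wf(-\sigma,-\vartheta)$. Both manifolds are defined on the rhombus $Q=\Sigma\cap(-\Sigma)$. There $\|\Delta\|\le C|\nu|$ and

$$\Delta=\frac{w(1+c)}{1-w}\,(Z^u-Z^s),\qquad \|c\|\le C|\nu| .$$

At $\sigma=0$, the function $\Delta$ is odd in $\vartheta$.

*Step 2: a conserved phase.* Both graphs are invariant, so the form

$$\omega=(Z^u-Z^s)\,dX-\Delta\,d\vartheta=\Delta\Big[\frac{1-w}{1+c}\,d\sigma-d\vartheta\Big]$$

is closed. A function $\psi=\vartheta-\Phi(\sigma)+\chi$ satisfies $d\psi\wedge\omega=0$ if

$$\chi_\sigma+(1-w)\chi_\vartheta=c\,(1-w-\chi_\sigma).$$

Integrate the modes $j>0$ from $ih$, the modes $j<0$ from $-ih$, and the mean from $0$. Segments joining a point of $Q$ to $\pm ih$ are within $\pi/4$ of the vertical, so the bound on the exponential in Step 1 holds again.

A second contraction gives $\|\chi_\sigma\|+\|\chi_\vartheta\|\le C|\nu|$. Hence $\chi=O(\nu/\delta)$ on $Q$, and $\chi=O(\nu)$ at $\sigma=0$.

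*Step 3: exponential bounds.* The forms $e^{-ijk\psi}\omega$ are closed. Therefore

$$\Delta_j=\frac1T\int_0^T\Delta\,e^{-ijk\psi}\,d\vartheta$$

does not depend on $\sigma$. At $\sigma=0$ we have $\Delta=\psi_\vartheta\sum\Delta_je^{ijk\psi}$, and $\Delta_0=0$ by oddness. Moreover,

$$\operatorname{Im}\Phi(ih)=h-2\ln\cot(\delta\kappa/2)=\frac{\pi}{2\delta}-2\ln\frac1\delta+O(1).$$

Let $\sigma\to\pm ih$, with the sign of $j$. For $|\nu|\le\delta$ this gives

$$|\Delta_j|\le C|\nu|\,(CM_0)^{|j|},\qquad M_0=\delta^{-2k}e^{-\pi k/2\delta}.$$

The modes $|j|\ge2$ are thus negligible. By Schwarz's lemma on $|\nu|<\delta$, the ratio $\Delta_{\pm1}/\nu$ differs from its value at $\nu=0$ by $O(M_0\nu/\delta)$. For $\nu=\mu\delta^2$ this error is $O(M_0\delta)$.

*Step 4: first order.* By (7), the unperturbed energy changes at the rate $-\nu k\,x'\sin k\vartheta$. At fixed $\delta$, Melnikov's formula therefore gives

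$$\partial_\nu\Delta\big|_{\nu=0}=-k\int_{-\infty}^\infty w\sin k(\vartheta+\Phi)\,d\sigma=-kM\sin k\vartheta ,$$

where

$$M=\int_{-\infty}^{\infty}\frac2{\cosh\tau}\Big(\frac{1-i\sinh\tau}{\cosh\tau}\Big)^{2k}e^{ik\tau/\delta}\,d\tau$$

is the Melnikov-Arnold integral [1]. The nearest singularity in the upper half plane is $\tau=i\pi/2$. There the factor multiplying the exponential behaves as $[2/(i(\tau-i\pi/2))]^{2k+1}$. Hankel's formula gives the asymptotic value in (9). In particular $M$ is comparable to $M_0$, and the lemma follows. ∎

### D. Transit near the saddle

At a crossing of $X=\pi$ (mod $2\pi$), let $E^+=H-H^s$ be the energy above the stable manifold of the next saddle. Let $E^-=H-H^u$ be the energy above the unstable manifold of the previous one. Thus $E^+-E^-=\Delta$.

**Lemma 3.** *Let $\nu=\mu\delta^2$. There is a constant $\lambda=1+O(\delta^2)$ with the following property. Let $\vartheta_0,\vartheta_1$ lie in the strip, and suppose that $\Theta=\vartheta_1-\vartheta_0$ has $\operatorname{Re}\Theta\ge\delta^{-3/2}$. Then there is a trajectory, holomorphic in $(\vartheta_0,\vartheta_1)$, that crosses $X=-\pi$ at $\vartheta_0$ and $X=\pi$ at $\vartheta_1$. Its initial $E^+$ and its final $E^-$ are both equal to*

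$$E(\Theta)\,[1+O(\delta^2)],\qquad E(\Theta)=32\,\delta^2e^{-2\pi\delta-\lambda\delta\Theta}. \tag{10}$$

*Proof.* We use Shilnikov's boundary value method [19]. Put $Y=Z/\delta$ and $\tau=\delta\vartheta$. The vector field vanishes at the origin. It differs from the pendulum field $(Y,\sin X)$ by $O(\delta+|\nu|)$, uniformly in the strip.

The integral equations for the local invariant manifolds involve no time derivative of the field. They therefore give holomorphic graphs $Y^{s,u}(X,\vartheta)$ on a disc independent of $\delta$. For $a=Y-Y^s$ and $b=Y-Y^u$, invariance gives

$$a_\tau=Aa,\qquad b_\tau=-Bb .$$

Here $A$ is $-Y^s_X$ times a divided difference of $X_\tau$ with respect to $Y$, and $B$ is obtained likewise from $Y^u_X$. In a small box $|a|,|b|\le d$, both are close to $1$ and have bounded derivatives in $(a,b)$. At $a=b=0$, area preservation gives them the same mean $\lambda$. This mean is holomorphic in $\nu$ and equals $1+O(\nu)$.

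Let time run along the segment from $\vartheta_0$ to $\vartheta_1$. Follow the line $X=-\pi$ forward for a fixed long interval of $\tau$, ending at $\tau_0$. The line is transverse to the stable manifold, so a piece of it arrives in the box as a graph $b=F_0(a)$. On this graph $|E^+|\le C\delta^2|a|$.

Following $X=\pi$ backward to a time $\tau_1$ gives likewise a graph $a=F_1(b)$, on which $|E^-|\le C\delta^2|b|$. It remains to solve

$$a(\tau)=F_1(b(\tau_1))\,e^{-\int_\tau^{\tau_1}A},\qquad b(\tau)=F_0(a(\tau_0))\,e^{-\int_{\tau_0}^{\tau}B}.$$

For small $d$ and large $|\tau_1-\tau_0|$, this is a contraction on the set

$$|a|\le d\,e^{-|\tau-\tau_1|/2},\qquad |b|\le d\,e^{-|\tau-\tau_0|/2},$$

in the corresponding weighted norm. These bounds are integrable, so the integrals of $A$ and $B$ over the whole interval equal $\lambda\delta\Theta+O(1)$.

Hence $E^\pm e^{\lambda\delta\Theta}/\delta^2$ is bounded and holomorphic for $|\nu|\le\nu_0$. It therefore differs by $O(\nu)$ from its value at $\nu=0$. At $\nu=0$, the pendulum period is $\Theta+2\pi=\delta^{-1}\ln(32\delta^2/E)$, up to terms exponentially small in $\delta\Theta$. This gives (10). ∎

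For an integer $l$ with $lT\ge2\delta^{-3/2}$, define

$$\varphi=k\vartheta,\qquad I=\frac{k}{\lambda\delta}\Big(1-\frac{E^-}{E(lT)}\Big),\qquad K_l=\frac{k^2\nu M}{\lambda\delta\,E(lT)} .$$

Define $I^+$ in the same way from $E^+$. Lemma 2 gives $I^+=I+K_l[\sin\varphi+O(\delta)]$.

Consider a transit with $k\Theta=2\pi l+y$, where $y$ is bounded. By Lemma 3, its initial $I^+$ and its final $I$ both equal $y+O(\delta)$. So the return map is

$$\bar I=I+K_l[\sin\varphi+O(\delta)]+O(\delta),\qquad \bar\varphi=\varphi+2\pi l+\bar I+O(\delta). \tag{11}$$

This is Chirikov's reduction [1], now with error bounds. For bounded $K_l$ they hold in a complex neighbourhood of any bounded real annulus.

The map is exact symplectic. Indeed the flow preserves $\oint H\,d\vartheta$ between sections, and $H(X+2\pi)-H(X)=2\pi\delta^2\sin\xi$ has zero mean. Finally, (9) and (10) give

$$K_l=\beta\Big(\frac{2k}\delta\Big)^{2k+1}\exp\Big(\lambda\delta lT-\frac{\pi k}{2\delta}\Big)[1+o(1)],\qquad \frac{K_{l+1}}{K_l}=e^{\lambda\delta T}\to1 . \tag{12}$$

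### E. Invariant circles of the standard map

We use two published theorems on the map $\bar I=I+K\sin\varphi$, $\bar\varphi=\varphi+\bar I$. A circle here means an invariant curve going around the cylinder.

- For $K=0.9716$ there is an analytic circle with golden rotation number [20]. By the a posteriori KAM theorem of the same paper, it persists under small analytic exact symplectic perturbations.
- For $K\ge63/64$ there is no circle [21].

We also need the following estimate, which applies Mather's cone argument [22].

**Lemma 4.** *For $K\in\mathcal K$, the rotation number of any circle is at distance at least $1/5$ from the integers.*

*Proof.* Take the orbit on the circle with $\varphi_0=\pi$, and put $\theta_j=\varphi_j-\pi$. Then

$$\theta_{j+1}-2\theta_j+\theta_{j-1}=-K\sin\theta_j,\qquad \theta_{-j}=-\theta_j .$$

The symmetries $\theta_j\to\pm\theta_j+2\pi pj$, with integer $p$, allow us to assume $0\le\theta_1\le\pi$. The rotation number is then at most $1/2$.

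The map on the circle is increasing and bi-Lipschitz. Difference quotients therefore give a positive solution of

$$J_{j+1}+J_{j-1}=(2-K\cos\theta_j)J_j .$$

Adding its reflection makes it even, and then $J_1/J_0=1-K/2$.

The ratios $R_j=J_{j+1}/J_j$ obey $R_j\le3-1/R_{j-1}$. They would eventually become nonpositive if one of them were below $(3-\sqrt5)/2$. So $R_1>0.38$, and

$$-K\cos\theta_1=R_1+\frac1{1-K/2}-2>0.324 .$$

It follows that $\theta_1>1.9$. Then $\theta_2-\theta_1=\theta_1-K\sin\theta_1>0.95$, and $\theta_2>2.85$.

If $\theta_2\ge\pi$, then $\theta_2-\theta_{-2}\ge2\pi$, and the rotation number is at least $1/4$. Otherwise $\sin\theta_2<0.3$, so $\theta_3-\theta_2>0.65$. Then $\theta_3-\theta_{-2}>6.35>2\pi$, and the rotation number is at least $1/5$. ∎

### F. Location of the frontier

We now prove parts (a) and (b) of Theorem 1.

*A barrier above.* By (12) we can choose $l_0(\delta)$ with $K_{l_0}\to0.9716$. Then $l_0T\sim\pi k/(2\delta^2)$, so (11) applies and the golden circle persists. Its trajectories sweep out an invariant surface separating low from high velocities. By (iv), this surface is a torus.

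Its drift is positive, so the frontier lies on or below it. In particular, the frontier has $v<1$ and $E^\pm\le C\,E(l_0T)$.

*The frontier passes above the saddle.* Suppose it passed below the saddle orbit. Its trajectories would cross $X=0$ towards the left and could never return. This is impossible on a forward torus.

Suppose it contained the saddle orbit. Because the torus is forward, its points just to the right of the saddle stay near the saddle throughout the past. Its points just to the left stay near the saddle throughout the future. The torus would therefore contain both graphs $Z^u$ and $Z^s$ over $X=\pi$, contrary to Lemma 2.

So the frontier lies strictly above the saddle, and hence above its invariant manifolds. It has $X'>0$ and $E^\pm>0$, and its drift is positive. By the intermediate value theorem in $\Theta$, each of its transits is one of those in Lemma 3.

*Passage to the limit.* On the frontier, the return map is a circle homeomorphism with rotation number $W$. Let $l=\lfloor W\rfloor$, so that $l\ge l_0$. Every transit has $|k\Theta-2\pi l|\le4\pi$, so $I$ is bounded. Evaluating (11) at $\varphi=\pi/2$ shows that $K_l$ is bounded.

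The maps (11) and their inverses then have uniform twist and bounded derivatives. So the traces $I(\varphi)$ of the frontiers are uniformly Lipschitz. From any sequence $\varepsilon\to0$ we can extract a subsequence along which $K_l\to K$ and the traces converge to a circle of the standard map with parameter $K$.

Since $l\ge l_0$, we have $K\ge0.9716$. Since a circle exists, $K<63/64$. Lemma 4 and the continuity of the rotation number now prove (b).

Finally, $2\pi/\rho=WT+2\pi$, $\lambda=1+O(\delta^2)$ and $\delta lT=O(1/\delta)$. Hence $\lambda\delta lT=2\pi\delta/\rho+O(\delta)$. Substituting in (12) gives (4), with $K(\varepsilon)=K_l[1+o(1)]$. This proves (a).

The tori $U^*$ are limits of frontiers, so they inherit these conclusions.

### G. Positions and heights of the steps

Fix a small $\varepsilon_0$. For large $m$, the velocity $r_{nm}$ lies strictly between $\rho(\varepsilon_0)$ and $\rho(\varepsilon_1)$ for some $\varepsilon_1\in(0,\varepsilon_0)$. Theorem 2(a) gives a jump or a stall. It occurs where $\rho\le r_{nm}$, so by (4) its amplitude tends to zero as $m\to\infty$.

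*No stalling.* For $n=1$, and for $n=2$ with $m$ even, part (b) excludes stalling.

For $n=2$ with $m$ odd, consider the orbits of the standard map with $\varphi_1=\varphi_0+\pi+d$ and $\varphi_{j+2}=\varphi_j+2\pi$. They satisfy

$$2d=K\sin\varphi_0=K\sin(\varphi_0+d).$$

For $K\in\mathcal K$ there are exactly two such orbits.

- The first has $d=0$, and its linearization has trace $2-K^2$. It is elliptic, so it admits no positive solution $J_j$ and lies on no circle.
- The second has $\varphi_0=\pi/2-d/2$ and $2d=K\cos(d/2)$. Its trace is $[2+K\sin(d/2)]^2-2>2$, so it is hyperbolic.

A stalled frontier would carry two distinct orbits of period two of (11). If this happened for infinitely many $m$, both would converge along a subsequence to the hyperbolic orbit. That contradicts the uniqueness of its continuation. So a jump occurs for all large $m$.

*Positions.* At the jump, $\rho(\varepsilon)\le r_{nm}\le\rho(U^*)$, and both bounds obey (4). So $r_{nm}$ obeys (4) too. Put $y=k/\sqrt\varepsilon$, and let $\mathcal L$ be the logarithm in (4). Then

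$$y^2-2\mathcal Ly/\pi=4(m/n+k),\qquad \mathcal L=O(\ln y).$$

Thus $y=2\sqrt{m/n}+\mathcal L/\pi+o(1)$, which is (5).

*Heights.* At $\varepsilon_{1m}$, part (b) shows that the winding numbers of $U_\varepsilon$ and $U^*$ differ by at least $2/5-o(1)$. Their traces are then separated in $I$ by a positive constant. Otherwise a subsequence would converge to two circles of one standard map with a common point and different rotation numbers.

On the section, the energy gap between the two tori therefore lies between $\delta E(l_0T)/C$ and $C\,E(l_0T)$. The velocity gap is the energy gap divided by $2\delta[1+o(1)]$.

Both tori lie within $o(\delta)$ of $v=2\delta|\sin(x/2)|$. They therefore reach their maxima within a time $O(1/\delta)$ of the section. Along a trajectory of one torus, (i) shows that the logarithm of the gap changes at a rate at most $\Lambda=O(\delta)$. So the gap near both maxima obeys the same bounds as on the section, and so does $\max U^*-\max U_\varepsilon$.

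Finally, by (5) and the definition of $K_{l_0}$,

$$\ln E(l_0T)=-\frac{\pi k}{2\delta}+O(|\ln\delta|)=-\pi\sqrt m+O(\ln m).$$

This proves (6) and completes the proof of Theorem 1. ∎

## V. Discussion

The steps that Ref. [3] identified between the two waves all belong to the families $(1,m)$ and $(2,m)$. Theorem 1 shows that jumps across both families continue without end. Part (b) shows that, asymptotically, at least two fifths of the range of winding numbers is skipped. At any finite time the largest beam velocity is continuous in $\varepsilon$, so true discontinuities belong to the long-time limit.

Reference [3] relates the step heights to the resonance amplitudes $\phi_1^{|n|}\phi_2^{|m|}$. That estimate describes a fixed resonance as the amplitudes vanish, and it does not extend along the staircase. At $\varepsilon_{1m}\sim k^2/(4m)$ it would give $\exp[-m\ln m+O(m)]$. The true height (6) is much larger, because it is set by the splitting of the primary separatrix.

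By the Proposition, a beam injected at $v=0$ has the frontier as its border once the frontier lies above the beam. At very small amplitude such a beam can protrude from the exponentially thin layer, since the saddle velocity oscillates by $O(\varepsilon)$.

A slightly slower beam, with $v_b=-\sqrt\varepsilon$, has exactly $U_\varepsilon$ as its border in this regime. Indeed $U_\varepsilon\ge-C\varepsilon>v_b$. A torus above this beam cannot contain, or pass below, the lower separatrix branches, which descend to about $-2\sqrt\varepsilon$. If it contained the saddle, it would then contain both upper branches, contrary to Lemma 2. So it passes above the saddle and is forward.

Three limits of the results should be stated.

- Formula (5) is asymptotic. We do not claim that it is accurate at the amplitudes and small $m$ of the experiment.
- One jump may cover several resonances, so the amplitudes $\varepsilon_{nm}$ need not all be distinct.
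- The generic set of Theorem 2(b) contains potentials arbitrarily close to (2), but we have not shown that it contains (2) itself. For pure sinusoids, stalling is excluded here only at small amplitude, for the resonances covered by Theorem 1(b) and (c).

## VI. Conclusion and perspectives

The border of the chaotic domain for a particle in two sinusoidal waves has infinitely many jumps. Their positions obey (5), and the heights of the $(1,m)$ jumps obey (6). At arbitrary amplitude, the border jumps or stalls at every resonance that it passes, and for a generic waveform it always jumps.

The following questions remain open:

- Can stalling be excluded for pure sinusoids at all amplitudes and all orders?
- Is the staircase complete, in the sense that the drifts taken by the frontier form a set of measure zero?
- How long must the interaction last for the step $(1,m)$ to become visible?
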